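\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ib}{{\bar\imath}}
\newcommand{\cw}[2]{\langle #1\rangle_{#2}}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Sum-GDoF of the Symmetric Multi-hop Interference Channel under Finite Precision CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Jafar determined the sum Generalized Degrees of Freedom (GDoF) of the layered symmetric $L$-hop interference channel with weak interference and finite precision channel state information at the transmitters (CSIT). Their converse passes to a deterministic model and invokes two aligned-images sum-set inequalities. We give a short, self-contained proof of their theorem that stays in the Gaussian model. The converse rests on one entropy comparison, proved by drawing a second sample of the input from the receiver's posterior and applying two maximum entropy bounds. Achievability follows from one induction over the hops for cross-link exponent $\alpha\le 2/3$, and from decode-and-forward otherwise. The proof also locates the sum-capacity within $O(\log\log P)$.
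\end{abstract}

\section{Introduction}
What relays can do about interference depends on how well they know their channels. With perfect CSIT, two relays suffice to give each of two users a full degree of freedom \cite{Gou}. Lapidoth, Shamai and Wigger \cite{LSW} conjectured that with finite precision CSIT, even two cooperating transmit antennas provide only one degree of freedom in total. Davoodi and Jafar proved this for bounded channel densities by counting aligned images of codewords \cite{DJ}. They later extended the method to unequal link strengths \cite{DJcoop} and to a family of sum-set inequalities \cite{DJsum}.

Wang and Jafar \cite{WJ} used these tools to find the sum-GDoF of the symmetric $2\times2\times\cdots\times2$ network for any number of hops. Their converse, which is the only one we know of, has several layers. One hop at a time is replaced by a deterministic channel, whose inputs are cut into power levels. Two sum-set inequalities from \cite{DJcoop,DJsum} then yield a recursion over the hops. The one-hop bound of Etkin, Tse and Wang \cite{ETW} starts the recursion, and a broadcast channel bound from \cite{DJcoop} covers the remaining regime.

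We keep the recursion of \cite{WJ} and replace all of these supporting results by Lemma \ref{lem:compare}, which we prove in full. The idea is as follows. Let a receiver draw a guess $X'$ of the input $X$ from its posterior. The further $X'$ lies from $X$, the more it costs to describe another linear combination of the inputs given $X'$. But the channel vector is nearly orthogonal to $X-X'$, so a distant guess also reveals the channel. The two effects are measured by the same logarithmic moment of $X-X'$, and they cancel. No quantization, power level partition or counting is needed. The second sum-set inequality gives way to the chain rule, and the one-hop and broadcast bounds follow from the same lemma.

The statement of Lemma \ref{lem:compare} is a Gaussian version of the entropy difference bounds of \cite{DJ,DJcoop}. Its proof can be read as an entropic form of their collision estimate, which in turn resembles Kaufman's proof of Marstrand's projection theorem \cite{Kaufman}. Conditionally independent copies are familiar from \cite{ZY}. Bounding entropy through test densities and logarithmic moments is familiar from \cite{LM,LSW}, and noisy copies of the inputs serve as side information in \cite{ETW}.

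Our achievable scheme is the onion peeling scheme of \cite{WJ}, in which each relay removes one more layer of interference from an amplified residual signal. We add a sub-message that stays public in every hop. This lets one induction treat the three regimes in $\alpha\le2/3$ together.

Section \ref{sec:model} gives the model and Section \ref{sec:res} the result. The converse is in Section \ref{sec:con} and achievability in Section \ref{sec:ach}. Both use only textbook facts about entropy and probability.

\textit{Notation:} Logarithms are natural, $[a:b]=\{a,\dots,b\}$, and $\ib=3-i$ for $i\in\{1,2\}$. A signal without a time index is the whole block of $N$ symbols, and products of blocks are taken symbol by symbol. For $g,x\in\mathbb{C}^2$, $g\cdot x=g_1x_1+g_2x_2$. \emph{Standard noise} is a block of i.i.d.\ $\mathcal{CN}(0,1)$ variables. Throughout, $P$ is sufficiently large, and implied constants depend on neither $N$ nor $P$.

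\section{System Model}\label{sec:model}
We use the model of \cite{WJ}. There are layers $0,1,\dots,L$ with two nodes each. Node $i$ of layer $0$ has a uniform message $W_i$ of rate $R_i$ for node $i$ of layer $L$, and the two messages are independent. In hop $\ell\in[1:L]$, node $i$ of layer $\ell-1$ sends $X_{i[\ell]}\in\mathbb{C}^N$, with $\E\|X_{i[\ell]}\|^2\le N$. Node $i$ of layer $\ell$ receives
\begin{equation}
Y_{i[\ell]}=\sqrt{P}\,G_{ii[\ell]}X_{i[\ell]}+\sqrt{P^\alpha}\,G_{i\ib[\ell]}X_{\ib[\ell]}+Z_{i[\ell]},
\end{equation}
where the $Z_{i[\ell]}$ are independent standard noises.

Let $\G$ be the collection of real and imaginary parts of all channel coefficients, and $\G_{[1:\ell]}$ the part belonging to the first $\ell$ hops. Messages, noises and $\G$ are mutually independent. Each element of $\G$ has magnitude in $[1/\Delta,\Delta]$. Any $k$ elements have a conditional density at most $f_{\max}^k$ given any set of other elements. The nodes of layer $\ell$ know $\G_{[1:\ell]}$ and no other realizations. Thus $X_{i[1]}$ is a function of $W_i$, while $X_{i[\ell+1]}$ is an arbitrary function of $(Y_{i[\ell]},\G_{[1:\ell]})$. Destination $i$ decodes from $(Y_{i[L]},\G)$.

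The sum-capacity $C_\Sigma(P)$ is the supremum of $R_1+R_2$ over rates achievable with vanishing error probability. The sum-GDoF $\mathcal{D}_\Sigma^{f.p.}$ is the largest value of $d_1+d_2$, where $d_i=\lim_{P\to\infty}R_i(P)/\log P$ for achievable $(R_1(P),R_2(P))$.

\section{Results}\label{sec:res}
\subsection{Weak Interference Regime: $\alpha\le1$}
Define
\begin{equation}
\beta=\min(\alpha,1-\alpha),\qquad D_L(\alpha)=2-\max\Big(\alpha,\ \frac{\beta}{1-2^{-L}}\Big).
\end{equation}

\begin{theorem}\label{thm:main}
For every $L\ge1$ and $0\le\alpha\le1$,
\begin{equation}
\mathcal{D}_\Sigma^{f.p.}=D_L(\alpha)=
\begin{cases}
2-\alpha-\alpha/(2^L-1),&0\le\alpha\le1/2,\\
1+\alpha-(1-\alpha)/(2^L-1),&1/2\le\alpha\le2^L/(2^{L+1}-1),\\
2-\alpha,&2^L/(2^{L+1}-1)\le\alpha\le1.
\end{cases}
\end{equation}
More precisely, $D_L(\alpha)\log P-O(1)\le C_\Sigma(P)\le D_L(\alpha)\log P+O(\log\log P)$. For $L\ge2$ the same holds if the sources know the channels of the first hop perfectly.
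\end{theorem}

The formula is the main result of \cite{WJ}: it is their Theorem 2, and the case $L=2$ is their Theorem 1.

\subsection{Extension to Strong Interference: $\alpha\ge1$}
\begin{corollary}[\cite{WJ}]
If $L$ is even and $\alpha\ge1$, then $\mathcal{D}_\Sigma^{f.p.}=\alpha D_L(1/\alpha)$.
\end{corollary}
As observed in \cite{WJ}, exchanging the two nodes in every odd layer gives the network with parameters $P^\alpha$ and $1/\alpha$, to which Theorem \ref{thm:main} applies. Their separate result for odd $L$ and $\alpha\ge L+1$ is not considered here.

\section{Converse Proof}\label{sec:con}
\subsection{Definitions}
Fix a sequence of codes with vanishing error probability, and put $R=R_1+R_2$ and $\Lambda=N\log P$. We write $a\lesssim b$ if $a\le b+O(N\log\log P)+o(N)$, where $o(N)$ refers to $N\to\infty$ at fixed $P$.

When a hop is fixed we drop its index. With fresh independent standard noises $Z_i',Z_i''$, define a fine and a coarse copy of each input:
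\begin{equation}
A_i=\sqrt{P}X_i+Z_i',\qquad B_i=\sqrt{P^{\beta-1}}A_i+\sqrt{1-P^{\beta-1}}\,Z_i''.
\end{equation}
Thus $B_i$ is a degraded version of $A_i$, and equals $\sqrt{P^\beta}X_i$ plus standard noise. For hop $\ell$, let
\begin{equation}
J_\ell=I(W_1;Y_1\mid\G)+I(W_2;Y_2\mid\G),\qquad K_\ell=I(A_1;A_2\mid\G).
\end{equation}

Two standard facts are used repeatedly. First, a signal containing standard noise that is independent of everything else in the expression has nonnegative entropy. Second, Gibbs' inequality gives $h(V\mid T)\le-\E\log q(V\mid T)$ for every conditional density $q$. In particular, $h(V\mid T)\lesssim\lambda\Lambda$ whenever $V\in\mathbb{C}^N$ differs from a function of $T$ by a block of average power $O(P^\lambda)$. Therefore,
\begin{equation}\label{eq:maxent}
h(Y_i\mid\G)\lesssim\Lambda,\qquad h(Y_i\mid A_1,A_2,\G)\lesssim0,\qquad h(Y_i\mid B_i,\G)\lesssim(1-\beta)\Lambda.
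\end{equation}
For the second bound subtract $G_{ii}A_i+\sqrt{P^{\alpha-1}}G_{i\ib}A_\ib$ from $Y_i$. For the third subtract $\sqrt{P^{1-\beta}}G_{ii}B_i$ and use $\alpha\le1-\beta$.

\subsection{Lemmas}
The first lemma says that a linear combination with uncertain coefficients has nearly as much entropy as any linear combination with known coefficients of comparable size.

\begin{lemma}[Entropy Comparison]\label{lem:compare}
Let $X$ and $G$ be random sequences of $N$ vectors in $\mathbb{C}^2$, and let $U$ be any random variable. Suppose that, for a constant $c$,
\[
\E\|X\|^2\le2NP,\qquad\E\|G\|^2\le cN,\qquad h(G\mid U,X)\ge-cN.
\]
Let $a(n)\in\mathbb{C}^2$ be functions of $U$ with $\|a(n)\|^2\le\rho$, where $\rho\ge1$. Define
\[
Y(n)=G(n)\cdot X(n)+Z(n),\qquad S(n)=a(n)\cdot X(n)+\tilde Z(n),
\]
where $Z,\tilde Z$ are standard noises, independent of each other and of $(U,X,G)$. Then
\begin{equation}
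h(S\mid U)\le h(Y\mid U,G)+N\log\rho+O(N\log\log P).
\end{equation}
\end{lemma}

\begin{proof}
Using fresh randomness, draw $X'$ from the conditional law of $X$ given $(U,G,Y)$. Then $(X',U,G,Y)$ has the same law as $(X,U,G,Y)$, and $X'\leftrightarrow(U,G,Y)\leftrightarrow(X,S)$ is a Markov chain. Put
\[
D=X-X',\qquad m=\sum_{n=1}^N\E\log(1+\|D(n)\|^2).
\]
Since $\E\|D\|^2\le8NP$, Jensen's inequality gives $m\le N\log(1+8P)$. The hypotheses give $I(X;G\mid U)=h(G\mid U)-h(G\mid U,X)=O(N)$. Hence
\begin{align}
h(Y\mid U,G)+O(N)&\ge I(X;G,Y\mid U)=I(X';G,Y\mid U)\notag\\
&\ge I(X';X,S,G\mid U)\label{eq:dp}\\
&\ge I(X';S\mid U)+I(X';G\mid U,X,S)\label{eq:chain}\\
&\ge h(S\mid U)-h(S\mid U,X')-cN-h(G\mid D).\label{eq:master}
\end{align}
Step \eqref{eq:dp} is data processing and \eqref{eq:chain} is the chain rule. Step \eqref{eq:master} uses $h(G\mid U,X,S)=h(G\mid U,X)$ and the fact that $D$ is a function of $(X,X')$. We bound the two subtracted entropies in terms of $m$.

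The block $Y-G\cdot X'$ has the same law as $Z$, and $G\cdot D=(Y-G\cdot X')-Z$. So $\E|G(n)\cdot D(n)|^2\le4$. Apply Gibbs' inequality to each $G(n)$ with the Gaussian density on $\mathbb{C}^2$
\[
q(g\mid d)=\pi^{-2}(1+\|d\|^2)\exp(-\|g\|^2-|g\cdot d|^2),
\]
whose inverse covariance matrix has determinant $1+\|d\|^2$. This gives
\begin{equation}\label{eq:G}
h(G\mid D)\le-m+(2\log\pi+c+4)N.
\end{equation}

Next let $V=S-a\cdot X'=a\cdot D+\tilde Z$. Since $\tilde Z$ is independent of $(U,D)$, we have $\E[\,|V(n)|^2\mid U,D]\le\rho\|D(n)\|^2+1$. By Jensen's inequality,
\[
\E\log(1+|V(n)|^2/\rho)\le\log2+\E\log(1+\|D(n)\|^2).
\]
Apply Gibbs' inequality to each $V(n)$ with the density $q(v)=\frac{\epsilon}{\pi\rho}(1+|v|^2/\rho)^{-1-\epsilon}$ on $\mathbb{C}$, where $\epsilon=1/\log P$. As $\epsilon m=O(N)$, we get
\begin{equation}\label{eq:S}
h(S\mid U,X')\le N\log\frac{\pi\rho}{\epsilon}+(1+\epsilon)(m+N\log2)\le m+N\log\rho+O(N\log\log P).
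\end{equation}
When \eqref{eq:G} and \eqref{eq:S} are substituted into \eqref{eq:master}, $m$ cancels and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:three}
In every hop, for $i\in\{1,2\}$,
\begin{align}
h(A_i\mid W_i,\G)&\lesssim h(Y_i\mid W_i,\G),\label{eq:a}\\
h(B_\ib\mid W_i,B_i,\G)&\lesssim h(Y_i\mid W_i,B_i,\G),\label{eq:b}\\
h(Y_\ib\mid W_i,\G)&\lesssim h(Y_i\mid W_i,\G)+(1-\alpha)\Lambda.\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:compare} with $X=(\sqrt PX_i,\sqrt{P^\alpha}X_\ib)$, $G=(G_{ii},G_{i\ib})$ and $Y=Y_i$. Let $\G^-$ consist of all elements of $\G$ outside $G$, and make the following choices.
\[
\begin{array}{ccccc}
\toprule
&S&U&a&\rho\\
\midrule
\eqref{eq:a}&A_i&(W_i,\G^-)&(1,0)&1\\
\eqref{eq:b}&B_\ib&(W_i,B_i,\G^-)&(0,\sqrt{P^{\beta-\alpha}})&1\\
\eqref{eq:c}&Y_\ib&(W_i,\G^-)&(\sqrt{P^{\alpha-1}}G_{\ib i},\sqrt{P^{1-\alpha}}G_{\ib\ib})&4\Delta^2P^{1-\alpha}\\
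\bottomrule
\end{array}
\]
In each case $(U,X)$ is a function of $\G^-$, the messages and the noises. Hence $h(G\mid U,X)\ge h(G\mid\G^-)\ge-4N\log f_{\max}$. Finally, $h(S\mid U,G)\le h(S\mid U)$.
\end{proof}

\emph{For the rest of this section, all entropies and mutual informations are conditioned on $\G$, which is omitted.} The next lemma shows that dependence between the two inputs is needed to raise $J_\ell$ above $(2-2\beta)\Lambda$, and that this dependence has a cost. The sum of its two bounds is the recursion of \cite[Lemma 4]{WJ}.

\begin{lemma}\label{lem:recur}
\begin{align}
J_\ell&\lesssim(2-2\beta)\Lambda+K_\ell,&&\ell\in[1:L],\label{eq:I}\\
NR+J_\ell+K_\ell&\lesssim2\Lambda+J_{\ell-1},&&\ell\in[2:L].\label{eq:II}
\end{align}
\end{lemma}

\begin{proof}
Write $B=(B_1,B_2)$. Giving $B_i$ to receiver $i$ and using \eqref{eq:maxent} and \eqref{eq:b},
\begin{align}
I(W_i;Y_i)&\le h(B_i)-h(B_i\mid W_i)+h(Y_i\mid B_i)-h(Y_i\mid W_i,B_i)\notag\\
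&\lesssim(1-\beta)\Lambda+h(B_i)-h(B\mid W_i).\label{eq:genie}
\end{align}
Since the messages are independent,
\[
h(B)-h(B\mid W_1)=I(W_1;B)\le I(W_1;B\mid W_2)\le h(B\mid W_2).
\]
Summing \eqref{eq:genie} over $i$ therefore gives $J_\ell\lesssim(2-2\beta)\Lambda+I(B_1;B_2)$. By data processing $I(B_1;B_2)\le K_\ell$, which proves \eqref{eq:I}.

For \eqref{eq:II}, use Fano's inequality, data processing and \eqref{eq:maxent}:
\begin{align}
NR\lesssim I(W_1,W_2;Y_1,Y_2)&\le I(W_1,W_2;A_1,A_2)+h(Y_1,Y_2\mid A_1,A_2)\notag\\
&\lesssim h(A_1,A_2)=h(A_1)+h(A_2)-K_\ell.\label{eq:cut}
\end{align}
By \eqref{eq:maxent} and \eqref{eq:a},
\begin{equation}\label{eq:each}
I(W_i;Y_i)\lesssim\Lambda-h(A_i\mid W_i)=\Lambda-h(A_i)+I(W_i;A_i).
\end{equation}
Given $\G$, the copy $A_i$ is a function of $Y_{i[\ell-1]}$ and fresh noise, so $I(W_i;A_i)\le I(W_i;Y_{i[\ell-1]})$. Adding \eqref{eq:cut} to \eqref{eq:each} for $i=1,2$ proves \eqref{eq:II}.
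\end{proof}

\subsection{Converse Proof for Theorem \ref{thm:main}}
Let $\delta=2\Lambda-NR$. We must show that $\delta\gtrsim\alpha\Lambda$ and $\delta\gtrsim\beta\Lambda/(1-2^{-L})$.

In the last hop, Fano's inequality gives $NR_1\lesssim\Lambda-h(Y_1\mid W_1)$ and $NR_2\lesssim I(W_2;Y_2\mid W_1)\le h(Y_2\mid W_1)$. Adding these and using \eqref{eq:c} yields $\delta\gtrsim\alpha\Lambda$.

Now put $e_\ell=J_\ell-(2-2\beta)\Lambda$. The sources are independent, so $K_1=0$. Lemma \ref{lem:recur} gives
\[
e_1\lesssim0,\qquad2e_\ell\lesssim\delta+e_{\ell-1}\quad(\ell\ge2),
\]
and hence $e_L\lesssim(1-2^{1-L})\delta$. Fano's inequality $NR\lesssim J_L$ reads $2\beta\Lambda-\delta\lesssim e_L$. Together these give $2\beta\Lambda\lesssim(2-2^{1-L})\delta$, as required. Dividing by $N$ and letting $N\to\infty$ proves the upper bound on $C_\Sigma(P)$.

Suppose finally that $L\ge2$ and the sources know the first hop. The only part of Lemma \ref{lem:three} used in that hop is \eqref{eq:b}, and there it can be checked directly. Let $T=\sqrt{P^\alpha}G_{i\ib}X_\ib+Z_i$. Given $\G$, the sources are still independent, so \eqref{eq:b} reads $h(B_\ib)\lesssim h(T)$. This holds because $h(B_\ib)=h(T)+h(B_\ib\mid T)-h(T\mid B_\ib)$, where $h(T\mid B_\ib)\ge0$ and $B_\ib-\sqrt{P^{\beta-\alpha}}\,T/G_{i\ib}$ has bounded power. \qed

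\section{Achievability}\label{sec:ach}
Let
\begin{equation}
r=1-\frac{D_L(\alpha)}{2}=\max\Big(\frac{\alpha}{2},\ \frac{\beta}{2-2^{1-L}}\Big).
\end{equation}
We show that each user achieves the rate $(1-r)\log P-O(1)$.

\subsection{Codebooks and Decoding}
Messages are split into a bounded number of sub-messages. A sub-message of \emph{size} $d>0$ takes $\lfloor(P^d/\kappa)^N\rfloor$ values, where $\kappa>1$ is a constant chosen below. Sub-messages of size zero are omitted. Sizes add when sub-messages are grouped, so a group of size $d>0$ takes at most $(P^d/\kappa)^N$ values.

Each group $\mathsf{M}$ that is transmitted has its own codebook, whose words are drawn independently and uniformly from the ball $\{x\in\mathbb{C}^N:\|x\|^2\le N\}$. We write $\cw{\mathsf{M}}{\lambda}$ for its codeword multiplied by $\sqrt{P^\lambda}$. A block has \emph{level} $\lambda$ if its squared norm is $O(NP^\lambda)$, and $\mathcal{E}_\lambda$ denotes any such block.

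The following is the usual multiple access bound, in a form that lets the disturbance depend on the codewords.

\begin{lemma}\label{lem:decode}
Let $\mathsf{M}_1,\dots,\mathsf{M}_s$ have sizes $d_1,\dots,d_s>0$ and independent codebooks. Let $g_1,\dots,g_s\in\mathbb{C}^N$ be known to the decoder and independent of the codebooks, with all entries of magnitude at least $1/c$. Suppose that
\begin{equation}\label{eq:stack}
\nu+d_1+\dots+d_j\le\lambda_j\qquad\text{for all }j\in[1:s].
\end{equation}
Then, outside an event of probability at most $s(4c^3/\kappa)^N$, nearest neighbor decoding recovers all the messages from $\sum_jg_j\cw{\mathsf{M}_j}{\lambda_j}+E$, simultaneously for all $E$ with $\|E\|^2\le cNP^\nu$.
\end{lemma}

\begin{proof}
An error requires a wrong tuple whose noiseless image is within distance $2\sqrt{cNP^\nu}$ of the true one. Fix a wrong tuple, and let $j$ be its last wrong position. Given all the other codewords, its $j$th codeword must fall in a ball of squared radius $4c^3NP^{\nu-\lambda_j}$. This has probability at most $(4c^3P^{\nu-\lambda_j})^N$. At most $(P^{d_1+\dots+d_j}/\kappa)^N$ tuples have last wrong position $j$. The union bound and \eqref{eq:stack} finish the proof.
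\end{proof}

In each hop, node $i$ forms a sum $T_i$ of at most $L+4$ blocks, each of norm at most $\sqrt{NP}$, and sends $T_i/((L+4)\sqrt P)$. If an earlier failure would make this violate $\|X_i\|^2\le N$, it sends zero. After rescaling, receiver $i$ has
\begin{equation}\label{eq:rx}
G_{ii}T_i+\sqrt{P^{\alpha-1}}\,G_{i\ib}T_\ib+(L+4)Z_i.
\end{equation}
So the cross link lowers every level by $1-\alpha$.

We work on the event that all noise blocks satisfy $\|Z\|^2\le2N$ and that none of the exceptional events of Lemma \ref{lem:decode} occurs. The lemma is used at most $2L+2$ times, with gains that are functions of $\G$. None of the bounds on gains and norms below depends on $\kappa$, so we can fix one constant $c$ for all these uses and then take $\kappa>4c^3$. The probability of our event then tends to one as $N\to\infty$. Thus some fixed choice of codebooks has vanishing error probability, and it remains to deliver sub-messages of total size $1-r$ to each destination on this event.

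\subsection{Proof of Achievability for Theorem \ref{thm:main}: $2/3\le\alpha\le1$}
Here $r=\alpha/2$, and every hop uses the Han--Kobayashi scheme \cite{HK,ETW}. Split $W_i$ into a public part $\mathsf{P}_i$ of size $\alpha/2$ and a private part $\mathsf{Q}_i$ of size $1-\alpha$. Let $T_i=\cw{\mathsf{P}_i}{1}+\cw{\mathsf{Q}_i}{1-\alpha}$. At receiver $i$, the interference from $\mathsf{Q}_\ib$ has level $0$, while $\mathsf{Q}_i,\mathsf{P}_\ib,\mathsf{P}_i$ have levels $1-\alpha,\alpha,1$. Their cumulative sizes are $1-\alpha,\,1-\alpha/2,\,1$, so \eqref{eq:stack} holds with $\nu=0$. Each relay decodes $W_i$ and repeats the procedure.

\subsection{Proof of Achievability for Theorem \ref{thm:main}: $0\le\alpha\le2/3$}
\paragraph{Parameters.} Here $r\le\beta\le(2-2^{1-L})r$. So we can choose $q\in[0,r]$ with $r+(1-2^{1-L})q=\beta$. Put
\[
u=\alpha-r\ge0,\qquad v_j=2^{1-j}q,\qquad k_j=q-v_j\qquad(j\in[1:L]).
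\]
Then
\begin{equation}\label{eq:ids}
k_\ell=\frac12\sum_{j<\ell}v_j,\qquad v_j=k_j-k_{j-1}\ \ (j\ge2),\qquad k_L=\beta-r,\qquad u+k_L\le1-\alpha.
\end{equation}
The last inequality follows from $\alpha+\beta\le1$ and $2r\ge\alpha$.

Split $W_i$ into the following parts:
\begin{itemize}
\item $V_{i0}$, of size $r-q$;
\item $V_{ij}=(V_{ij}',V_{ij}'')$ for $j\in[1:L]$, where each half has size $v_j/2$;
\item $M_i$, of size $1-\alpha-\beta$, which is present only if $\alpha<1/2$;
\item $F_i$, of size $u$, which only the destination decodes.
\end{itemize}
Since $\sum_jv_j=q+k_L$, the total size is $r+k_L+(1-\alpha-\beta)+u=1-r$.

\paragraph{Induction hypothesis.} For $\ell\in[0:L]$, node $i$ of layer $\ell$ knows all parts of $W_i$ other than $F_i$. It also knows $V_{\ib j}'$ for $j\in[1:\ell]$, and it holds a residual signal
\begin{equation}\label{eq:inv}
\mathcal{L}_{i[\ell]}=g\cw{F_i}{u}+\sum_{j=\ell+1}^Lg_j\cw{V_{\ib j}}{u-k_{j-1}}+\mathcal{E}_0.
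\end{equation}
The gains $g,g_j$ are functions of $\G_{[1:\ell]}$ with bounded entries, and the entries of $g$ are bounded away from zero. In particular $\mathcal{L}_{i[\ell]}$ has level $u<1$. For $\ell=0$ the sum is absent, and the source takes $\mathcal{L}_{i[0]}=\cw{F_i}{u}$.

\paragraph{Transmission in hop $\ell$.} Node $i$ of layer $\ell-1$ forms a public, a shared and a private group,
\[
\mathsf{P}_i=(V_{i0},V_{i\ell}),\qquad\mathsf{S}=(V_{1j}',V_{2j}')_{1\le j<\ell},\qquad\mathsf{Q}_i=(V_{ij}'')_{1\le j<\ell}.
\]
Their sizes are $r-k_\ell$, $2k_\ell$ and $k_\ell$. Both transmitters know $\mathsf{S}$ and use the same codeword for it. Node $i$ sets
\begin{equation}\label{eq:tx}
T_i=\cw{\mathsf{P}_i}{1}+\cw{\mathsf{S}}{1}+\sum_{j=\ell+1}^L\cw{V_{ij}}{1-r-k_{j-1}}+\cw{M_i}{1-\beta}+\cw{\mathsf{Q}_i}{u+k_\ell}+\mathcal{L}_{i[\ell-1]}.
\end{equation}
The codebook of $V_{ij}$ is the same in all hops $\ell<j$.

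\paragraph{Reception in hop $\ell$.} Consider the terms of $T_\ib$ in \eqref{eq:rx}. The public group $\mathsf{P}_\ib$ arrives at level $\alpha$. The two copies of $\mathsf{S}$ combine into $(G_{ii}+\sqrt{P^{\alpha-1}}G_{i\ib})\cw{\mathsf{S}}{1}$, whose gain is bounded away from zero for large $P$. Each $V_{\ib j}$ with $j>\ell$ arrives at level $u-k_{j-1}\le u$. The remaining terms arrive at level at most $0$. For $M_\ib$ this is because $\beta=\alpha$ when it is present, and for $\mathsf{Q}_\ib$ and $\mathcal{L}_{\ib[\ell-1]}$ it is the last inequality in \eqref{eq:ids}.

Receiver $i$ therefore sees the following codewords, plus a disturbance of level $u$.
\[
\begin{array}{lll}
\toprule
\text{Message}&\text{Size}&\text{Received level}\\
\midrule
\mathsf{Q}_i&k_\ell&u+k_\ell\\
\mathsf{P}_\ib&r-k_\ell&\alpha=u+r\\
M_i&1-\alpha-\beta&1-\beta=1-r-k_L\\
V_{ij},\ \ j=L,L-1,\dots,\ell+1&k_j-k_{j-1}&1-r-k_{j-1}\\
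\mathsf{S}\text{ and }\mathsf{P}_i&r+k_\ell\text{ in total}&1\\
\bottomrule
\end{array}
\]
Starting from $u$, each level is the previous level plus the size in the same row. So \eqref{eq:stack} holds with $\nu=u$, and the receiver decodes every message in the table. It now knows all parts of $W_i$ other than $F_i$, the halves $V_{\ib j}'$ for $j<\ell$, and all of $V_{\ib\ell}$.

After subtracting the decoded codewords, it is left with
\[
G_{ii}\mathcal{L}_{i[\ell-1]}+G_{i\ib}\sum_{j=\ell+1}^L\cw{V_{\ib j}}{u-k_{j-1}}+\mathcal{E}_0.
\]
If $\ell\ge2$, it also uses $V_{\ib\ell}$ to cancel the term $j=\ell$ of $\mathcal{L}_{i[\ell-1]}$. The result has the form \eqref{eq:inv}, with new gains $G_{ii}g$ and $G_{ii}g_j+G_{i\ib}$. This completes the induction step.

\paragraph{The destination.} For $\ell=L$ the sum in \eqref{eq:inv} is empty, so $\mathcal{L}_{i[L]}=g\cw{F_i}{u}+\mathcal{E}_0$. Lemma \ref{lem:decode} with $\nu=0$ recovers $F_i$, and destination $i$ has all of $W_i$. This proves Theorem \ref{thm:main}. \qed

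\section{Conclusion}
The sum-GDoF theorem of \cite{WJ} follows from one entropy comparison, a two-term recursion and one induction over the hops. The comparison works directly with Gaussian noise and average power constraints, so the arbitrary relay mappings never have to be carried over to a deterministic model. It uses the bounded density assumption only through a lower bound on the entropy of the channel, which is the kind of hypothesis made in \cite{LSW}. We do not know whether the $O(\log\log P)$ gap in Theorem \ref{thm:main} can be reduced to a constant.

\end{document}
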